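\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\def\g{\operatorname{\mathsf{G}}}
\def\gc{\operatorname{\mathsf{G}_{\it C}}}
\def\pd{\operatorname{\mathsf{pd}}}
\def\Tr{\operatorname{\mathsf{Tr}}}
\def\Ext{\operatorname{\mathsf{Ext}}}
\def\Hom{\operatorname{\mathsf{Hom}}}
\def\curv{\operatorname{\mathsf{curv}}}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\hh}{H}
\DeclareMathOperator{\E}{E}

\begin{document}
\baselineskip=15pt

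\title{Linkage of modules and the Brauer--Thrall problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Linkage of modules, totally reflexive modules, Brauer--Thrall problems, resolving subcategories, deviations}

\begin{abstract}
Let $R$ be a commutative Noetherian local ring with a non-free module of $\g$-dimension zero. It is shown that, unless $R$ is a hypersurface, there are indecomposable horizontally linked modules of $\g$-dimension zero with arbitrarily many generators. This settles the first Brauer--Thrall problem for totally reflexive modules over all non-Gorenstein local rings. Under a growth condition on one such module and its link, the second Brauer--Thrall problem is also settled, and the classification of these modules is shown to contain that of pairs of matrices.
\end{abstract}

\maketitle

\section{Introduction}

Peskine and Szpiro \cite{PS} proved that linkage of ideals preserves the Cohen-Macaulay property over a Gorenstein local ring, and that it may fail to do so over other rings. Martsinkovsky and Strooker \cite{MS} carried linkage over to modules by means of the operator $\lambda=\Omega\Tr$. In \cite{DS}, Dibaei and Sadeghi showed that the theorem of Peskine and Szpiro, and its refinement by Schenzel, survive over non-Gorenstein rings for modules subject to suitable finiteness conditions. In particular, over a Cohen-Macaulay local ring, a stable module $M$ of finite $\g$-dimension is maximal Cohen-Macaulay exactly when $M$ is horizontally linked and $\lambda M$ is maximal Cohen-Macaulay \cite[Section 4]{DS}. The modules which occur here are the stable modules of $\g$-dimension zero, also called totally reflexive modules.

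It is natural to ask how large this class is when the ring is not Gorenstein. It may be empty. If it is not, then it contains infinitely many indecomposable modules, by a theorem of Christensen, Piepmeyer, Striuli and Takahashi \cite{CPST}. That theorem says nothing about the size of these modules. The following analogues of the Brauer--Thrall conjectures were taken up in \cite{CJRSW}. Assume that $R$ is not Gorenstein and has a non-free totally reflexive module.
\begin{itemize}
\item[(I)] Are there indecomposable totally reflexive modules with arbitrarily large number of generators?
\item[(II)] If the residue field is infinite, are there infinitely many $n$ for which infinitely many indecomposable totally reflexive modules have exactly $n$ generators?
\end{itemize}
The affirmative answers known to us start from an exact pair of zero-divisors and impose further conditions on the ring. The ring has radical cube zero in the main results of \cite{CJRSW}, and it satisfies a dimension condition in the work of Celikbas, Gheibi and Takahashi \cite{CGT}; see also Holm \cite{Ho}.

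In this paper we answer (I) in full. More precisely, if $R$ has a non-free totally reflexive module and the indecomposable ones have a bounded number of generators, then $R$ is a hypersurface (Theorem \ref{BT1}). For Gorenstein rings this is due to Herzog \cite{He}. We also answer (II), in a much stronger form, as soon as there is one non-free totally reflexive module $M$ such that the Betti numbers of $M$ and $\lambda M$ have a smaller exponential growth rate than those of the residue field (Theorem \ref{two}). We do not settle (II) for all rings; Remark \ref{open} describes the case which is left.

The paper is arranged as follows. In Section 2, derivations of the acyclic closure of the residue field are used to attach a representation of a Kronecker quiver to every module. We show that each representation is realized by a perfect complex (Lemma \ref{perfect}).

In Section 3, these complexes are tensored with the resolution of a module $M$. A dimension count produces derivations which act trivially on $M$ in a range of degrees, and these allow us to recover the representation from the resulting module (Theorem \ref{main}). As a consequence, every resolving subcategory which contains a module of infinite projective dimension and slow growth is wild (Theorem \ref{wild}). This applies, for instance, to the modules of $\gc$-dimension zero for a semidualizing module $C$.

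In Section 4, we turn to modules of $\g$-dimension zero and prove the results on (I) and (II). In particular, (II) holds for every non-Gorenstein ring with an exact zero-divisor, with no further condition on the ring (Corollary \ref{examples}).

Two of the ingredients are classical. The Leibniz rule in Lemma \ref{leibniz} expresses the Hopf algebra structure of $\Ext_R(k,k)$; compare Levin \cite{Le}. The idea of comparing the growth of a module with that of the homotopy Lie algebra goes back to F\'elix, Halperin and Thomas \cite{FHT}.\\

Throughout, $(R,\fm,k)$ is a commutative Noetherian local ring and all modules are finitely generated. The ring need not be complete or Cohen-Macaulay, and it need not contain a field. We write $(-)^*=\Hom_R(-,R)$. The $i$th syzygy $\Omega^iM$ and the transpose $\Tr M$ are computed from the minimal free resolution of $M$. The Betti numbers of $M$ are denoted by $\beta_i(M)$, and $\mu(M)=\beta_0(M)$. The \emph{curvature} of $M$ is
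$$\curv M=\limsup_{i\to\infty}\sqrt[i]{\beta_i(M)}.$$
Thus $\curv M\geq1$ whenever $\pd_RM=\infty$.

A module is \emph{stable} if it has no non-zero free summand. It is \emph{horizontally linked} if $M\cong\lambda^2M$, where $\lambda M=\Omega\Tr M$.

\begin{thm}[{\cite[Theorem 2 and Proposition 3]{MS}}]\label{MS}
A module is horizontally linked if and only if it is stable and embeds in a free module.
\end{thm}

A full subcategory $\cX$ of modules is \emph{resolving} if it contains $R$ and is closed under isomorphisms, direct summands, extensions and syzygies. A module $M$ has \emph{$\g$-dimension zero}, or is \emph{totally reflexive}, if
$$\Ext^i_R(M,R)=0=\Ext^i_R(\Tr M,R)\quad\text{for all } i>0.$$
These modules form a resolving subcategory $\cG(R)$, see \cite{AB}. By Theorem \ref{MS}, every non-free indecomposable module in $\cG(R)$ is horizontally linked.

Let $P=R\langle X\rangle$ be an acyclic closure of $k$ over $R$, with augmentation $\eta:P\rightarrow k$. It is a DG algebra with divided powers, obtained by adjoining to $R$ a finite set $X_m$ of exterior or divided power variables in each degree $m\geq1$. The cardinality $\varepsilon_m(R)$ of $X_m$ is the $m$th \emph{deviation} of $R$. We need the following results, for which we refer to Avramov's notes \cite[Sections 6.3, 7.1, 7.4 and Corollary 8.2.2]{Av}. Parts (i) and (ii) go back to Gulliksen \cite{Gu}, and (v) is due to Avramov and Andr\'e \cite{An}.

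\begin{thm}\label{facts}
With the above notation, the following statements hold.
\begin{enumerate}[\rm(i)]
\item $P$ is a minimal free resolution of $k$.
\item For each $x\in X_m$ there is an $R$-linear chain $\Gamma$-derivation $\theta_x:P\rightarrow P$ of degree $-m$ such that $\theta_x(x)=1$ and $\theta_x(y)=0$ for all $y\in X_m\setminus\{x\}$.
\item There is an equality of formal power series
$$\sum_{i\geq0}\beta_i(k)t^i=\frac{\prod_{m\ \mathrm{odd}}(1+t^m)^{\varepsilon_m(R)}}{\prod_{m\ \mathrm{even}}(1-t^m)^{\varepsilon_m(R)}}.$$
\item $\curv k\leq1$ if and only if $R$ is a complete intersection.
\item If $(Q,\fn)\rightarrow R$ is a flat local homomorphism, then $\varepsilon_m(R)=\varepsilon_m(Q)+\varepsilon_m(R/\fn R)$ for all $m\gg0$.
\end{enumerate}
\end{thm}

To say that $\theta$ is a chain $\Gamma$-derivation of degree $-m$ means that
$$\partial\theta=(-1)^m\theta\partial,\qquad \theta(uv)=\theta(u)v+(-1)^{m|u|}u\theta(v),\qquad \theta(w^{(i)})=\theta(w)w^{(i-1)}$$
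for homogeneous elements $u,v,w$, with $w$ of positive even degree.

\section{Derivations and Kronecker representations}

A \emph{$q$-Kronecker representation} $\rho=(A,B;\rho_1,\dots,\rho_q)$ consists of two finite dimensional $k$-vector spaces and $q$ linear maps $\rho_l:A\rightarrow B$. These are the finite dimensional modules over a finite dimensional $k$-algebra, so they satisfy the Krull--Schmidt theorem. A representation is semisimple exactly when all its maps are zero. If $\rho$ is indecomposable and not simple, then $B$ is the sum of the images of the $\rho_l$, and hence
\begin{equation}\label{bqa}
0<\dim_kB\leq q\dim_kA.
\end{equation}

By a \emph{minimal complex} we mean a complex $Y$ of finite free modules such that $Y_i=0$ for $i<0$ and $\partial Y\subseteq\fm Y$. Set
$$\E^n(Y)=\Hom_R(Y_n,k).$$
The map $\Hom_R(Y,P)\rightarrow\Hom_R(Y,k)$ is a quasi-isomorphism, and its target has zero differential. Therefore each $e\in\E^n(Y)$ has the form $\eta\tilde e$ for a chain map $\tilde e:Y\rightarrow P$ of degree $-n$, which is unique up to homotopy. We call $\tilde e$ a \emph{lift} of $e$.

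Let $W_m$ be the $k$-vector space of families $z=(z_x)_{x\in X_m}$ of elements of $k$. Its dimension is $\varepsilon_m(R)$. The formula
\begin{equation}\label{action}
z\cdot e=\sum_{x\in X_m}z_x\,\eta\theta_x\tilde e
\end{equation}
defines a $k$-bilinear map $W_m\times\E^n(Y)\rightarrow\E^{n+m}(Y)$, which is natural in $Y$. In particular, let $Y_{\geq s}=Y/Y_{<s}$. The projection $Y\rightarrow Y_{\geq s}$ identifies $\E^n(Y_{\geq s})$ with $\E^n(Y)$ for $n\geq s$, and this identification respects the action of $W_m$.

\begin{lem}\label{leibniz}
Let $G$ and $F$ be minimal complexes. There are isomorphisms
$$\E^n(G\otimes_RF)\cong\bigoplus_{i+j=n}\E^i(G)\otimes_k\E^j(F)$$
under which, for $z\in W_m$, $e\in\E^i(G)$ and $f\in\E^j(F)$, one has
$$z\cdot(e\otimes f)=(z\cdot e)\otimes f+(-1)^{mi}e\otimes(z\cdot f).$$
\end{lem}

\begin{proof}
Let $\nu:P\otimes_RP\rightarrow P$ be the multiplication, and choose lifts $\tilde e$ and $\tilde f$. Then $\nu(\tilde e\otimes\tilde f)$ is a chain map of degree $-i-j$. Its composition with $\eta$ is supported on $G_i\otimes_RF_j$, where it agrees up to sign with the product of the functionals $e$ and $f$. Hence $e\otimes f\mapsto\eta\nu(\tilde e\otimes\tilde f)$ gives the required isomorphisms. As $\theta_x$ is a derivation, we have $\theta_x\nu=\nu(\theta_x\otimes1+1\otimes\theta_x)$, and so
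$$\theta_x\nu(\tilde e\otimes\tilde f)=\nu(\theta_x\tilde e\otimes\tilde f)+(-1)^{mi}\nu(\tilde e\otimes\theta_x\tilde f).$$
The formula now follows from \eqref{action}.
\end{proof}

Next we show that any representation can be prescribed on a perfect complex.

\begin{lem}\label{perfect}
Let $m\geq1$, let $z_1,\dots,z_q\in W_m$ be linearly independent, and let $\rho=(k^a,k^b;\rho_1,\dots,\rho_q)$ be a $q$-Kronecker representation. There is a minimal complex $F$ with the following properties.
\begin{enumerate}[\rm(i)]
\item $F_j=P_j^{\,a}$ for $0\leq j<m$, $F_m=R^b$, and $F_j=0$ for $j>m$.
\item $(\E^0(F),\E^m(F);z_1,\dots,z_q)\cong\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $z_l=(z_{l,x})_{x\in X_m}$. By linear independence and Theorem \ref{facts}(ii), there are $R$-linear combinations $u_1,\dots,u_q\in P_m$ of the variables in $X_m$ such that
\begin{equation}\label{dual}
\sum_{x\in X_m}z_{l,x}\,\eta\theta_x(u_i)=\delta_{li}\quad\text{for } 1\leq l,i\leq q.
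\end{equation}
Lift the matrix $(\rho_i^{\beta\alpha})$ of $\rho_i$ to a matrix $(r_i^{\beta\alpha})$ over $R$, where $1\leq\beta\leq b$ and $1\leq\alpha\leq a$. Let $F$ be the graded module described in (i), and let $f_1,\dots,f_b$ be the standard basis of $F_m$. Define $g:F\rightarrow P^a$ to be the identity in degrees less than $m$, and set
$$g(f_\beta)=\Bigl(\sum_{i=1}^q r_i^{\beta\alpha}u_i\Bigr)_{1\leq\alpha\leq a}.$$
Give $F$ the differential of $P^a$ in degrees less than $m$, and put $\partial f_\beta=\partial g(f_\beta)\in P_{m-1}^{\,a}$. Then $F$ is a complex and $g$ is a chain map. Moreover, $F$ is minimal because $P$ is.

The $\alpha$th component $g_\alpha:F\rightarrow P$ of $g$ is a lift of the $\alpha$th coordinate functional $e_\alpha\in\E^0(F)$. By \eqref{action} and \eqref{dual},
$$(z_l\cdot e_\alpha)(f_\beta)=\sum_{x\in X_m}z_{l,x}\,\eta\theta_x\Bigl(\sum_{i=1}^qr_i^{\beta\alpha}u_i\Bigr)=\rho_l^{\beta\alpha}.$$
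This proves (ii).
\end{proof}

\begin{dfn}\label{psi}
Fix $m\geq1$ and $z_1,\dots,z_q\in W_m$. For a module $N$, let $Y$ be a minimal free resolution of $N$, indexed so that it begins in degree $m+1$. Set
$$\Psi(N)=(\E^{m+1}(Y),\E^{2m+1}(Y);z_1,\dots,z_q).$$
\end{dfn}

The two spaces of $\Psi(N)$ are $\Hom_R(N,k)$ and $\Ext^m_R(N,k)$. Minimal resolutions are unique up to isomorphism, so the isomorphism class of $\Psi(N)$ depends only on that of $N$. Clearly $\Psi(N\oplus N')\cong\Psi(N)\oplus\Psi(N')$.

We close the section by noting that $W_m$ is often large.

\begin{lem}\label{growth}
If $1<\delta<\curv k$, then $\varepsilon_m(R)>\delta^m$ for infinitely many $m$. In particular, the deviations of $R$ are unbounded unless $R$ is a complete intersection.
\end{lem}

\begin{proof}
Otherwise $\sum_m\varepsilon_m(R)|t|^m$ converges for $|t|<1/\delta$. The products in Theorem \ref{facts}(iii) then converge locally uniformly on this disc, and their quotient is holomorphic there. This gives $\curv k\leq\delta$, a contradiction. The last assertion follows from Theorem \ref{facts}(iv).
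\end{proof}

\section{Wild families of horizontally linked modules}

We use the word wild in the following sense.

\begin{dfn}\label{dwild}
A subcategory $\cX$ of modules is \emph{$q$-wild} if there is a constant $c$ with the following property. To each non-simple indecomposable $q$-Kronecker representation $\rho=(A,B;\rho_1,\dots,\rho_q)$ one can assign an indecomposable horizontally linked module $M_\rho\in\cX$ in such a way that
\begin{enumerate}[(i)]
\item $M_\rho\cong M_{\rho'}$ implies $\rho\cong\rho'$;
\item $\dim_kA\leq\mu(M_\rho)\leq c\dim_kA$.
\end{enumerate}
We say that $\cX$ is \emph{wild} if it is $q$-wild for every $q\geq1$.
\end{dfn}

\begin{prop}\label{conseq}
For a wild subcategory $\cX$, the following statements hold.
\begin{enumerate}[\rm(i)]
\item $\cX$ contains indecomposable horizontally linked modules with arbitrarily many generators.
\item If $k$ is infinite, then there are infinitely many $n$ such that $\cX$ contains infinitely many non-isomorphic indecomposable horizontally linked modules with exactly $n$ generators.
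\item The simultaneous similarity classes of indecomposable pairs of square matrices over $k$ embed in the set of isomorphism classes of indecomposable horizontally linked modules in $\cX$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $J_a(t)$ be the Jordan block of size $a$ with eigenvalue $t\in k$. The representations $(k^a,k^a;1,J_a(t))$ are indecomposable, non-simple and pairwise non-isomorphic. The corresponding modules have between $a$ and $ca$ generators, which gives (i). If $k$ is infinite, then for each $a$ some number between $a$ and $ca$ occurs for infinitely many $t$, and (ii) follows. For (iii), send a pair $(U,V)$ of $a\times a$ matrices to $(k^a,k^a;1,U,V)$.
\end{proof}

The next theorem is the main step of the paper.

\begin{thm}\label{main}
Let $\cX$ be a resolving subcategory, and let $M\in\cX$ have minimal free resolution $G$. Suppose that $m\geq1$, that $\beta_{m+1}(M)\neq0$, and that there are linearly independent elements $z_1,\dots,z_q\in W_m$ such that
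\begin{equation}\label{kill}
z_l\cdot\E^i(G)=0\quad\text{for } 1\leq l\leq q \text{ and } 1\leq i\leq m+1.
\end{equation}
Then $\cX$ is $q$-wild.
\end{thm}

\begin{proof}
Let $\rho=(k^a,k^b;\rho_1,\dots,\rho_q)$ be indecomposable and not simple, and let $F$ be the complex given by Lemma \ref{perfect}. Consider the minimal complex $Y=G\otimes_RF$, and set
$$N=\coker(Y_{m+2}\rightarrow Y_{m+1}).$$

We first show that $N$ is a syzygy module in $\cX$. For $s\geq m$, filter $Y_{\geq s}$ by the subcomplexes $(G\otimes_RF_{\leq j})_{\geq s}$ with $0\leq j\leq m$. The $j$th quotient is $G_{\geq s-j}\otimes_RF_j$, where $F_j$ is placed in degree $j$. Its homology is concentrated in degree $s$, where it is a direct sum of $\rank F_j$ copies of $\Omega^{s-j}M$. Hence $Y_{\geq s}$ has homology only in degree $s$, and $\hh_s(Y_{\geq s})$ is an iterated extension of copies of syzygies of $M$. For $s=m+1$, this shows that $N\in\cX$ and that $Y_{\geq m+1}$ is a minimal free resolution of $N$. For $s=m$, it shows that $Y$ is exact in degree $m+1$, so that $N$ embeds in $Y_m$. Moreover, by \eqref{bqa},
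\begin{equation}\label{size}
\mu(N)=\rank Y_{m+1}=b\,\beta_1(M)+a\sum_{j=0}^{m-1}\beta_j(k)\beta_{m+1-j}(M)\leq ca
\end{equation}
for a constant $c$ which does not depend on $\rho$.

Now we compute $\Psi(N)$, with respect to the given $z_1,\dots,z_q$. By Lemma \ref{leibniz}, its two spaces are
\begin{align*}
\E^{m+1}(Y)&=\bigoplus_{j=0}^m\E^{m+1-j}(G)\otimes_k\E^j(F),\\
\E^{2m+1}(Y)&=\bigoplus_{j=0}^m\E^{2m+1-j}(G)\otimes_k\E^j(F).
\end{align*}
For $e\in\E^{m+1-j}(G)$ and $f\in\E^j(F)$, the same lemma and \eqref{kill} give
$$z_l\cdot(e\otimes f)=(-1)^{m(m+1-j)}e\otimes(z_l\cdot f).$$
If $j>0$, then $z_l\cdot f=0$ because $F_{j+m}=0$. If $j=0$, then the sign is $+1$, and $z_l$ acts as
$$1\otimes\rho_l:\E^{m+1}(G)\otimes_k\E^0(F)\longrightarrow\E^{m+1}(G)\otimes_k\E^m(F)$$
by Lemma \ref{perfect}(ii). Therefore
\begin{equation}\label{psiN}
\Psi(N)\cong\rho^{\oplus\beta_{m+1}(M)}\oplus\sigma,\quad\text{with $\sigma$ semisimple.}
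\end{equation}

Choose any decomposition of $N$ into indecomposable modules. As $\Psi$ is additive and $\beta_{m+1}(M)\neq0$, the Krull--Schmidt theorem for representations and \eqref{psiN} provide a summand $M_\rho$ such that
$$\Psi(M_\rho)\cong\rho^{\oplus r}\oplus\sigma',\quad\text{with $r\geq1$ and $\sigma'$ semisimple.}$$
Thus $\rho$ is, up to isomorphism, the only non-simple indecomposable summand of $\Psi(M_\rho)$. This gives condition (i) of Definition \ref{dwild}. The first space of $\Psi(M_\rho)$ has dimension $\mu(M_\rho)$, so $a\leq\mu(M_\rho)\leq ca$ by \eqref{size}.

Finally, $M_\rho$ lies in $\cX$ and embeds in a free module, because it is a summand of $N$. It is not free, since the second space $\Ext^m_R(M_\rho,k)$ of $\Psi(M_\rho)$ is non-zero. Being indecomposable, it is stable, and so it is horizontally linked by Theorem \ref{MS}.
\end{proof}

The hypothesis of Theorem \ref{main} can be checked by counting.

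\begin{cor}\label{count}
Let $\cX$ be a resolving subcategory and let $M\in\cX$. If $m\geq1$, $\beta_{m+1}(M)\neq0$ and
$$\varepsilon_m(R)\geq q+\sum_{i=1}^{m+1}\beta_i(M)\beta_{i+m}(M),$$
then $\cX$ is $q$-wild.
\end{cor}

\begin{proof}
The action \eqref{action} defines a linear map
$$W_m\longrightarrow\bigoplus_{i=1}^{m+1}\Hom_k(\E^i(G),\E^{i+m}(G)),$$
whose kernel has dimension at least $q$ by the assumed inequality.
\end{proof}

\begin{thm}\label{wild}
Let $\cX$ be a resolving subcategory, and let $M\in\cX$ have infinite projective dimension. Then $\cX$ is wild in each of the following cases.
\begin{enumerate}[\rm(i)]
\item $(\curv M)^3<\curv k$. This holds if $\curv M=1$ and $R$ is not a complete intersection.
\item There are a flat local homomorphism $(Q,\fn)\rightarrow R$ and a $Q$--module $M'$ such that $M\cong R\otimes_QM'$ and $R/\fn R$ is not a complete intersection.
\end{enumerate}
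\end{thm}

\begin{proof}
Fix $q\geq1$. All Betti numbers of $M$ are positive.

(i). Choose $\gamma$ and $\delta$ with $\curv M<\gamma$ and $\gamma^3<\delta<\curv k$. Then $\gamma>1$, and there is a constant $L$ with $\beta_i(M)\leq L\gamma^i$ for all $i$. Hence
$$\sum_{i=1}^{m+1}\beta_i(M)\beta_{i+m}(M)\leq L^2(m+1)\gamma^{3m+2}.$$
For $m\gg0$, the right-hand side is less than $\delta^m-q$. By Lemma \ref{growth}, the inequality in Corollary \ref{count} holds for some $m$. The second sentence of (i) follows from Theorem \ref{facts}(iv).

(ii). Let $P'=Q\langle X'\rangle$ be an acyclic closure of $Q/\fn$, and let $G'$ be a minimal free resolution of $M'$. By flatness, $G=R\otimes_QG'$ is a minimal free resolution of $M$. As $P$ is acyclic, there is a morphism
$$\varphi:R\otimes_QP'\longrightarrow P$$
of DG $R$-algebras which preserves divided powers. It is constructed by induction on the degree, sending a variable $y$ to an element with boundary $\varphi(\partial y)$.

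For $z\in W_m$, put $\xi_z=\sum_xz_x\,\eta\theta_x\varphi$. This map can be non-zero only in degree $m$. In that degree, $R\otimes_QP'$ is spanned by $X'_m$, by products of two elements of positive degree, and by divided powers of variables of degree less than $m$. Each $\theta_x$ kills all elements of degree less than $m$. By the rules for $\Gamma$-derivations, $\xi_z$ therefore vanishes on the last two kinds of elements. Hence the subspace
$$Z_m=\{z\in W_m\mid\xi_z=0\}$$
is cut out by $\varepsilon_m(Q)$ linear equations. For $m\gg0$, Theorem \ref{facts}(v) gives $\dim_kZ_m\geq\varepsilon_m(R/\fn R)$. By Lemma \ref{growth}, applied to $R/\fn R$, we can choose $m$ with $\dim_kZ_m\geq q$.

The space $\E^i(G)$ is spanned over $k$ by the functionals induced from $\Hom_Q(G'_i,Q/\fn)$. Such a functional $e$ has a lift of the form $\varphi\circ(R\otimes_Qe')$ for a chain map $e':G'\rightarrow P'$. For $z\in Z_m$ we get $z\cdot e=\xi_z\circ(R\otimes_Qe')=0$. Thus $Z_m$ annihilates every $\E^i(G)$, and Theorem \ref{main} applies.
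\end{proof}

For a semidualizing module $C$, the modules of $\gc$-dimension zero form a resolving subcategory \cite{Go}. Passing to a high syzygy changes neither the curvature nor the finiteness of the projective dimension. So we obtain the following result on the modules studied in \cite{DS}.

\begin{cor}
Let $C$ be a semidualizing $R$--module. Assume that there is a module $M$ of finite $\gc$-dimension and infinite projective dimension with $(\curv M)^3<\curv k$. Then the category of modules of $\gc$-dimension zero is wild.
\end{cor}

\section{Linkage of modules of $\g$-dimension zero}

The results of Section 3 require a module of slow growth. For the first Brauer--Thrall problem no such assumption is needed, because a bound on the indecomposable modules forces the Betti numbers to be bounded. This rests on the following lemma, which is Herzog's argument \cite{He} for Gorenstein rings.

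\begin{lem}\label{indec}
Let $M$ be a non-free indecomposable module with $\Ext^1_R(M,R)=0$. Then $\Omega M$ is indecomposable.
\end{lem}

\begin{proof}
Let $0\rightarrow\Omega M\overset{\iota}{\rightarrow}F\rightarrow M\rightarrow0$ be exact, where $F\rightarrow M$ is a minimal free cover. Note that $\Omega M\neq0$. By assumption, the sequence
$$0\longrightarrow M^*\longrightarrow F^*\overset{\iota^*}{\longrightarrow}(\Omega M)^*\longrightarrow0$$
is exact. As $M$ is stable, the image of $M^*$ lies in $\fm F^*$. Hence $\iota^*$ is a minimal free cover.

Suppose that $\Omega M=U\oplus V$. Then $\iota^*$ is isomorphic to the direct sum of minimal free covers $F_U\rightarrow U^*$ and $F_V\rightarrow V^*$. The map $\iota$ is the composition of the biduality map of $\Omega M$ with $\iota^{**}$. Therefore $\iota$ is isomorphic to a direct sum of injective maps $\iota_U:U\rightarrow F_U^*$ and $\iota_V:V\rightarrow F_V^*$, and
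$$M\cong\coker\iota_U\oplus\coker\iota_V.$$
One of the summands is zero, say the first. Since the image of $\iota$ lies in $\fm F$, we get $F_U^*=\fm F_U^*$. So $F_U=0$, and hence $U=0$.
\end{proof}

\begin{thm}\label{bounded}
Let $\cX$ be a resolving subcategory which contains a non-free module and satisfies $\Ext^1_R(M,R)=0$ for all $M\in\cX$. Assume that the indecomposable modules in $\cX$ have a bounded number of generators. Then the following statements hold.
\begin{enumerate}[\rm(i)]
\item Every module in $\cX$ has bounded Betti numbers.
\item $R$ is a complete intersection.
\end{enumerate}
\end{thm}

\begin{proof}
A module $N$ of projective dimension one has $\Ext^1_R(N,R)\neq0$, by Nakayama's lemma. As $\cX$ is closed under syzygies, every non-free module in $\cX$ therefore has infinite projective dimension.

(i). It is enough to treat a non-free indecomposable module $M\in\cX$. By Lemma \ref{indec} and induction, each $\Omega^iM$ is a non-free indecomposable module in $\cX$. Hence the numbers $\beta_i(M)=\mu(\Omega^iM)$ are bounded.

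(ii). Let $M\in\cX$ be non-free. By (i), $\curv M=1$. If $R$ were not a complete intersection, then $\cX$ would be wild by Theorem \ref{wild}(i). This contradicts Proposition \ref{conseq}(i).
\end{proof}

We can now answer the first problem. Recall that a hypersurface is a complete intersection of codimension at most one.

\begin{thm}\label{BT1}
Let $R$ be a local ring which admits a non-free module of $\g$-dimension zero. If $R$ is not a hypersurface, and in particular if $R$ is not Gorenstein, then for every $n$ there is an indecomposable horizontally linked module of $\g$-dimension zero which needs more than $n$ generators.
\end{thm}

\begin{proof}
Every indecomposable module in $\cG(R)$ other than $R$ is horizontally linked. So if the conclusion fails, then Theorem \ref{bounded} applies to $\cX=\cG(R)$, and $R$ is a complete intersection. Let $d$ be its dimension and $h$ its codimension. As $R$ is Gorenstein, $\Omega^dk$ belongs to $\cG(R)$. Hence $k$ has bounded Betti numbers, by Theorem \ref{bounded}(i). On the other hand, Tate's formula \cite{Ta} gives
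$$\sum_{i\geq0}\beta_i(k)t^i=\frac{(1+t)^{d}}{(1-t)^h}.$$
Therefore $h\leq1$, which is a contradiction.
\end{proof}

The exception cannot be removed, as $k[t]/(t^2)$ shows. For the hypersurfaces over which a bound exists, see \cite{LW}.

For totally reflexive modules, the exponent in Theorem \ref{wild}(i) can be dropped once the linked module is taken into account.

\begin{thm}\label{two}
Assume that there is a non-free module $M$ of $\g$-dimension zero such that
$$\curv M<\curv k\quad\text{and}\quad\curv\lambda M<\curv k.$$
Then $\cG(R)$ is wild. In particular, {\rm(II)} has an affirmative answer for $R$.
\end{thm}

\begin{proof}
We may assume that $M$ is stable and non-zero. Splice a minimal free resolution of $M$ with the dual of a minimal free resolution of $M^*$. This gives an exact complex $T$ of finite free modules such that $T^*$ is exact, $\partial T\subseteq\fm T$, and $M=\coker(T_1\rightarrow T_0)$. Put $t_i=\rank T_i$. Since $\lambda M=\coker(M^*\rightarrow T_0^*)$, we have
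$$t_i=\beta_i(M)\quad\text{and}\quad t_{-i}=\beta_i(\lambda M)\quad\text{for } i\geq0.$$
Choose $\gamma$ and $\delta$ with
$$1\leq\max\{\curv M,\curv\lambda M\}<\gamma<\delta<\curv k,$$
and choose $L$ such that $t_i\leq L\gamma^{|i|}$ for all $i\in\mathbb{Z}$.

For $m\geq1$, the module $M^{(m)}=\coker(T_{-m}\rightarrow T_{-m-1})$ lies in $\cG(R)$, and $\beta_i(M^{(m)})=t_{i-m-1}$ for $i\geq0$. Thus $\beta_{m+1}(M^{(m)})=t_0\neq0$, and
$$\sum_{i=1}^{m+1}\beta_i(M^{(m)})\beta_{i+m}(M^{(m)})=\sum_{j=0}^mt_{j-m}t_j\leq L^2(m+1)\gamma^m.$$
Given $q$, the right-hand side is less than $\delta^m-q$ for $m\gg0$. By Lemma \ref{growth}, Corollary \ref{count} applies to $M^{(m)}$ for some $m$. The last assertion is Proposition \ref{conseq}(ii).
\end{proof}

Our criteria cover the usual sources of totally reflexive modules over non-Gorenstein rings. Recall that $x\in\fm$ is an \emph{exact zero-divisor} if there is $y\in\fm$ with $(0:x)=(y)$ and $(0:y)=(x)$.

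\begin{cor}\label{examples}
Let $R$ be a local ring which is not Gorenstein. Then $\cG(R)$ is wild, and {\rm(II)} has an affirmative answer, under each of the following conditions.
\begin{enumerate}[\rm(i)]
\item $R$ has an exact zero-divisor.
\item $\fm^3=0$ and $R$ has a non-free totally reflexive module.
\item Some module has finite complete intersection dimension and infinite projective dimension.
\item There is a flat local homomorphism $Q\rightarrow R$, where $Q$ is Gorenstein and not regular.
\end{enumerate}
\end{cor}

\begin{proof}
The ring $R$ is not a complete intersection. In the first three cases it is enough, by Theorem \ref{wild}(i), to find a non-free module in $\cG(R)$ of curvature one.

In case (i), the module $R/(x)$ is totally reflexive and all its Betti numbers equal one. In case (ii), a stable totally reflexive module has constant Betti numbers, by \cite{Yo} and \cite{CV}. In case (iii), the given module has finite $\g$-dimension and polynomially bounded Betti numbers \cite{AGP}, so a high syzygy of it will do.

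In case (iv), let $\fn$ be the maximal ideal of $Q$ and let $M'=\Omega_Q^{\dim Q}(Q/\fn)$. This $Q$--module is totally reflexive of infinite projective dimension. By flatness, so is the $R$--module $R\otimes_QM'$. The fibre $R/\fn R$ is not Gorenstein, because $Q$ is Gorenstein and $R$ is not. Now apply Theorem \ref{wild}(ii).
\end{proof}

\begin{rmk}\label{open}
One always has $\curv M\leq\curv k$, see \cite[Section 4.2]{Av}. Hence a counterexample to (II) would be a ring over which every non-free totally reflexive module $M$ satisfies
$$\max\{\curv M,\curv\lambda M\}=\curv k,$$
and over which no such module arises by base change as in Theorem \ref{wild}(ii). We do not know whether (II) holds for these rings. Theorem \ref{BT1} applies to them without restriction.
\end{rmk}

\end{document}
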